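# The optimal constant in weak differential subordination, and two weaker hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the best constant $w$ in the $L^p$ inequality for weakly differentially subordinate martingales, in every UMD space and for every $1<p<\infty$. It is the limit of the norms of explicit Fourier multipliers on the circle, and jumps do not increase it. The inequality persists, with constant $6w$, under a conditional convex-order hypothesis that also covers tangent martingales. Hence the best constant for tangent martingales is comparable to $\beta+\hbar$, the sum of the UMD constant and the norm of the Hilbert transform. If the quadratic variations are compared only at the terminal time, the inequality holds with constant $4\min(\beta,\hbar)^2$.

## 1. Introduction

Throughout, $X\neq\{0\}$ is a real UMD space and $1<p<\infty$. Let $\beta$ be the UMD$_p$ constant of $X$, let $\hbar$ be the norm of the Hilbert transform on $L^p(\mathbb T;X)$, and put
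$$\kappa=\min(\beta,\hbar).$$
These constants do not increase on passing to subspaces or quotients, and they are the same for $(p,X)$ and $(p',X^*)$; see [HNVW].

Martingales are càdlàg and filtrations satisfy the usual conditions. Quadratic variation includes the initial value: $[m]_t=m_0^2+[m]^c_t+\sum_{0<u\le t}(\Delta m_u)^2$.

A martingale $N$ is *weakly differentially subordinate* to $M$, written $N\ll M$, if for every $x^*\in X^*$ the process $[\langle M,x^*\rangle]-[\langle N,x^*\rangle]$ is a.s. nonnegative and nondecreasing. Let $w=w(X)$ be the least constant such that
$$N\ll M\quad\Longrightarrow\quad \|N_t\|_p\le w\|M_t\|_p\qquad(t\ge0).$$
Let $w^c$ be the least constant when $M$ and $N$ are continuous.

### Known results

Yaroslavtsev [Y2] established the Meyer–Yoeurp decomposition in UMD spaces and used it to prove
$$w\le\beta^2(\beta+1).$$
This is the theorem we improve. The decomposition estimates of [Y2] concern particular subordinate pairs, and their sharp constant is already known [Y2, §4]. The best previous results are as follows.

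* **Subordination.** For purely discontinuous martingales the best constant is $\beta$ [Y1], while $\beta\le w^c\le\beta^2$ [Y2]. In general, Osękowski and Yaroslavtsev [OY, §§3 and 4.4] obtained
$$\max(\beta,\hbar)\le w\le\beta+\hbar\le\beta(\beta+1).\tag{1}$$
* **Quadratic gaps.** Lorist and van Neerven [LN] constructed spaces with $\beta\asymp_p\sqrt n$ and $\hbar\asymp_p n$, and spaces with the reverse behaviour. So $w$ admits no linear bound in $\beta$ alone or in $\hbar$ alone.
* **Tangency.** Two martingale difference sequences $(d_n)$ and $(e_n)$ are *tangent* if $d_n$ and $e_n$ have the same law given $\mathcal F_{n-1}$. Let $\tau$ be the best constant in $\|\sum e_n\|_p\le\tau\|\sum d_n\|_p$. The Hitczenko–McConnell theorem gives $\tau\le\beta^2$ ([Mc], [HNVW, §4.4]). A continuous-time version is in [Y4]. For real and Hilbert-valued martingales, tangency and subordination are unified by weak domination [KW, Os].
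* **Terminal domination.** Yaroslavtsev [Y3] proved Gaussian Burkholder–Davis–Gundy inequalities and deduced $L^p$ estimates when only the terminal quadratic variations are compared. The constants obtained in [Y3, §2] contain a cotype factor in addition to $\beta$. For continuous martingales, decoupling gives $\beta^2$, as in [Y2, §4].

### New results

For real $s\ne0$, define $T_s$ on $X$-valued trigonometric polynomials by sending constants to $0$ and, for $k\ge1$,
$$a\cos k\theta+b\sin k\theta\ \longmapsto\ a\cos(k\theta+s\log k)+b\sin(k\theta+s\log k).$$
Write $\|T_s\|$ for its norm on $L^p(\mathbb T;X)$.

**Theorem A (the exact constant).** *For every $s\ne0$,*
$$|\Gamma(2+is)|\,\|T_s\|\le w\le\|T_s\|.$$
*Moreover,*
$$w=w^c=\lim_{s\to0}\|T_s\|\le\kappa^2 .$$

Thus the interval (1) is replaced by an identity, and the bound $\beta(\beta+1)$ by $\min(\beta,\hbar)^2$.

Next we weaken the hypothesis. Let $\mathcal C$ be the class of continuous even convex functions $\phi:X\to[0,\infty)$ with $\phi(0)=0$. Say that $N$ is *convexly subordinate* to $M$ if:

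1. for every $x^*\in X^*$, the process $[\langle M,x^*\rangle]^c-[\langle N,x^*\rangle]^c$ is a.s. nondecreasing;
2. for every $\phi\in\mathcal C$ and every predictable $H\ge0$,
$$\mathbb E\phi(N_0)\le\mathbb E\phi(M_0),\qquad \mathbb E\sum_{u>0}H_u\phi(\Delta N_u)\le\mathbb E\sum_{u>0}H_u\phi(\Delta M_u).$$

For difference sequences this just says $\mathbb E[\phi(e_n)|\mathcal F_{n-1}]\le\mathbb E[\phi(d_n)|\mathcal F_{n-1}]$. Tangent martingales starting at $0$ satisfy it, in discrete or continuous time.

So does every pair $N\ll M$. Condition 1 follows by taking continuous parts. For condition 2 we may assume that $X$, and hence $X^*$, is separable. Then a.s. $|\langle\Delta N_u,x^*\rangle|\le|\langle\Delta M_u,x^*\rangle|$ for all $u$ and $x^*$, and likewise for the initial values. As observed in [Y1], this forces
$$N_0=\theta_0M_0,\qquad \Delta N_u=\theta_u\Delta M_u,\qquad\text{with }\theta_u\in[-1,1].\tag{2}$$
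Convex subordination imposes no such pathwise relation between the jumps.

**Theorem B (convex subordination).** *If $N$ is convexly subordinate to $M$, then*
$$\|N_t\|_p\le6w\,\|M_t\|_p\qquad(t\ge 0).$$
*Furthermore $w\le\tau\le6w$, and therefore, for every $X$ and $p$,*
$$\tfrac12(\beta+\hbar)\le\tau\le6(\beta+\hbar).$$

This replaces the quadratic bound for tangent martingales by a two-sided linear one. For example, in the Schatten class $S^p$ both $\beta$ and $\hbar$ have order $p$ as $p\to\infty$ ([R], [HNVW, §5.4]). So $\tau\asymp p$, whereas $\beta^2\asymp p^2$.

For the last result, suppose first that $\dim X<\infty$. Let $G$ be a random vector which, conditionally on the original probability space, is centred Gaussian with covariance form $x^*\mapsto[\langle M,x^*\rangle]_t$. Put $\mathcal G_t(M)=\|G\|_p$. For general $X$ put
$$\mathcal G_t(M)=\sup_Q\mathcal G_t(QM),$$
where $Q$ ranges over the quotient maps of $X$ onto its finite-dimensional quotients. This is the Gaussian square function of [Y3], with $p$-th Gaussian moments in place of second moments. For a discrete martingale $\sum d_k$ it equals $\|\sum\gamma_kd_k\|_p$, where the $\gamma_k$ are independent standard Gaussians, independent of $(d_k)$.

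**Theorem C (terminal domination).** *Every martingale $M$ satisfies*
$$(2\kappa)^{-1}\|M_t\|_p\le\mathcal G_t(M)\le2\kappa\|M_t\|_p.\tag{3}$$
*Consequently, if at one time $t$ we have $[\langle N,x^*\rangle]_t\le[\langle M,x^*\rangle]_t$ a.s. for each $x^*$, then*
$$\|N_t\|_p\le4\kappa^2\|M_t\|_p.$$

Section 6 shows that all the powers of $\kappa$ above are optimal. We do not claim that the factors $6$, $2$ and $4$ are.

The proofs use Burkholder's method [Bu], Bourgain's transference [Bo] and the Gundy–Varopoulos representation [GV]. Recovering a martingale constant from multipliers follows ideas of [GD] and [GMS]. The main new ingredients for Theorems B and C are two pointwise inequalities, Lemmas 7 and 8, obtained from harmonic measure in a triangle and in a strip.

## 2. Circular martingales and a Burkholder function

For every strongly measurable $X$-valued $\xi$,
$$\|\xi\|_p=\sup_Q\|Q\xi\|_p.\tag{4}$$
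To see this, take a sequence $(x_j^*)$ norming a separable subspace that contains the values of $\xi$, take the quotients by $\bigcap_{j\le n}\ker x_j^*$, and use monotone convergence. All our hypotheses on $(M,N)$ pass to $(QM,QN)$.

Let $\Lambda$ be one of $\mathbb T$, $\{\pm1\}$, $\{\pm i\}$. Let $\zeta_1,\zeta_2,\dots$ be independent and uniform on $\mathbb T\subset\mathbb C$. A *$\Lambda$-pair* is a pair of finite sums
$$f=\sum_kL_k(\zeta_k),\qquad g=\sum_kL_k(\lambda_k\zeta_k).$$
Here the $\lambda_k\in\Lambda$ are deterministic, and $L_k$ is a bounded strongly measurable function of $\zeta_1,\dots,\zeta_{k-1}$ whose values are real-linear maps $\mathbb C\to X$. Let $\rho^\Lambda$ be the least constant with $\|g\|_p\le\rho^\Lambda\|f\|_p$ for all such pairs, and put $\rho=\rho^{\mathbb T}$.

**Lemma 1.** *We have $\rho^{\{\pm1\}}\le\beta$, $\rho^{\{\pm i\}}\le\hbar$, $\rho\le\beta+\hbar$, and $\rho\le\|T_s\|$ for $s\neq0$.*

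*Proof.* The first bound is immediate.

Let $T$ be a multiplier on $\mathbb T$ whose symbol satisfies $m(-n)=\overline{m(n)}$. Suppose that for all $\lambda\in\Lambda$, $J\in\mathbb N$ and $\varepsilon>0$ there is $n\in\mathbb Z$ with $|m(n+j)-\lambda|<\varepsilon$ for $|j|\le J$. We claim that $\rho^\Lambda\le\|T\|$.

By density, assume that the $L_k$ are trigonometric polynomials. In the complexification of $X$ write $L_k(\zeta)=A_k\zeta+\overline{A_k\zeta}$. Let $f^\zeta(\theta)$ and $g^\zeta(\theta)$ be obtained by substituting $\zeta_ke^{in_k\theta}$ for each $\zeta_k$. The $\theta$-frequencies of $A_k\zeta_k$ then lie in $[n_k-J_k,n_k+J_k]$, where $J_k$ depends only on $A_k$ and $n_1,\dots,n_{k-1}$. Choose the $n_k$ successively so that $|m-\lambda_k|<\varepsilon$ on this interval. Then $\|Tf^\zeta-g^\zeta\|_\infty\le C\varepsilon$, with $C$ depending only on the coefficients of the $A_k$. Integration in $\theta$ and $\zeta$ gives $\|g\|_p\le\|T\|\|f\|_p+C\varepsilon$, proving the claim.

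The claim applies to $m(n)=-i\operatorname{sgn}n$ with $\Lambda=\{\pm i\}$. It applies to $T_s$ with $\Lambda=\mathbb T$, because $m(n)=e^{is\log n}$ for $n>0$, and $\log n\to\infty$ with increments tending to $0$.

Finally, $L_k(\lambda_k\zeta)=\operatorname{Re}\lambda_k\,L_k(\zeta)+\operatorname{Im}\lambda_k\,L_k(i\zeta)$. By convexity, $\rho\le\rho^{\{\pm1\}}+\rho^{\{\pm i\}}$. ∎

For the rest of this section, $\dim X<\infty$.

**Lemma 2.** *Let $K>\rho^\Lambda$ and $\varepsilon>0$. There is $U\in C^\infty(X\times X)$ with $U(-z)=U(z)$ such that:*

* **(a)** *$U(0)\le\varepsilon$ and $\|y\|^p-K^p(\|x\|+\varepsilon)^p\le U(x,y)\le C(1+\|x\|+\|y\|)^p$;*
* **(b)** *$U$ is convex in $y$;*
* **(c)** *$\zeta\mapsto U(x+L\zeta,\,y+L(\lambda\zeta))$ is superharmonic on $\mathbb C$, for all $x,y\in X$, $\lambda\in\Lambda$ and real-linear $L:\mathbb C\to X$.*

*Proof.* Put
$$U_0(x,y)=\sup\ \mathbb E\big(\|y+g\|^p-K^p\|x+f\|^p\big),$$
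the supremum being over all $\Lambda$-pairs. This function is even, convex in $y$, and at least $\|y\|^p-K^p\|x\|^p$. Since
$$\|y+g\|_p\le\|y\|+\rho^\Lambda\|x\|+\rho^\Lambda\|x+f\|_p$$
and $K>\rho^\Lambda$, it is at most $C(\|x\|+\|y\|)^p$.

Each expectation is continuous in $(x,y)$. By the Lindelöf property, $U_0=\sup_jF_j$ for the expectations $F_j$ of countably many pairs. Fix $x,y,L,\lambda$ and $n$, and build a new pair as follows. Its first step is $(L\zeta_1,L(\lambda\zeta_1))$. Let $j(\zeta_1)$ be the first index $j\le n$ maximizing $F_j(x+L\zeta_1,y+L(\lambda\zeta_1))$. Then run the first $n$ pairs on consecutive blocks of fresh variables, multiplying the $j$-th by $1_{\{j(\zeta_1)=j\}}$. The result is a $\Lambda$-pair, so
$$\mathbb E\max_{j\le n}F_j(x+L\zeta_1,y+L(\lambda\zeta_1))\le U_0(x,y).$$
By monotone convergence, $\mathbb EU_0(x+L\zeta_1,y+L(\lambda\zeta_1))\le U_0(x,y)$.

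Let $U$ be the convolution of $U_0$ with an even smooth probability density supported in $\{\|x\|+\|y\|\le\delta\}$. Evenness, (b) and the last inequality are preserved. Since $x,y,L$ are arbitrary, that inequality gives (c). For small $\delta$, (a) follows from the bounds on $U_0$ and Jensen's inequality. ∎

Evenness gives $DU(0)=0$. Taking $L\zeta=(\operatorname{Re}\zeta)a$ in (c) gives, at every point,
$$U_{xx}(a,a)+2\operatorname{Re}\lambda\ U_{xy}(a,a)+U_{yy}(a,a)\le0\qquad(a\in X,\ \lambda\in\Lambda).\tag{5}$$
Averaging over $\pm\lambda$, we get
$$U_{xx}(a,a)+U_{yy}(a,a)\le0.\tag{6}$$
Hence, by (b), $U$ is concave in $x$. Comparing derivatives with difference quotients at distance $1+\|z\|$ now gives $\|DU(z)\|\le C(1+\|z\|)^{p-1}$.

Define the Taylor remainder
$$R_z(a,b)=U(z+(a,b))-U(z)-DU(z)(a,b).$$
It is concave in $a$, convex in $b$, and has property (c). In particular,
$$R_z(a,0)\le0\le R_z(0,b).\tag{7}$$

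For a pair of martingales $Z=(M,N)$, Itô's formula reads
$$U(Z_t)=U(Z_0)+\int_{(0,t]}DU(Z_{u-})\,dZ_u+D_t+\sum_{0<u\le t}R_{Z_{u-}}(\Delta Z_u),\tag{8}$$
where, in coordinates, $D_t=\frac12\sum_{j,k}\int_0^t\partial_j\partial_kU(Z_{u-})\,d[Z^j,Z^k]^c_u$. The stochastic integral is a local martingale.

**Lemma 3.** *Let $\Lambda=\mathbb T$. Then $R_z(a,\theta a)\le0$ whenever $|\theta|\le1$. If $(M,N)$ satisfies condition 1, then $D_t\le0$ for all $t$, a.s.*

*Proof.* Fix $z$ and a linear map $\Phi:\mathbb R^n\to X$. For an $n\times n$ matrix $A$, let $q(A)$ be the trace of the quadratic form
$$e\mapsto D^2U(z)\big((\Phi e,\Phi Ae),(\Phi e,\Phi Ae)\big)\qquad(e\in\mathbb R^n).$$
If $A$ is orthogonal, then $\mathbb R^n$ splits orthogonally into planes on which $A$ is a rotation and lines on which $A=\pm1$. Each plane contributes a nonpositive amount to $q(A)$ by (c), and each line does so by (5). By (b), $q$ is convex. Every contraction is a convex combination of orthogonal matrices, so $q(A)\le0$ whenever $\|A\|\le1$.

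The case $n=1$ says that $U$ is concave in the direction $(a,\theta a)$. This gives the first assertion.

For the second, fix a path, and consider the density of the matrix measure $(d[Z^j,Z^k]^c)$ with respect to its trace. At almost every time it is positive semidefinite. So it equals $\sum_l(\Phi e_l,\Psi e_l)^{\otimes2}$ for some linear $\Phi,\Psi:\mathbb R^n\to X$. Condition 1, applied to a countable dense set of functionals, shows that at almost every time $|\Psi^*x^*|\le|\Phi^*x^*|$ for all $x^*$. Hence $\Psi=\Phi A$ for a contraction $A$, and the density of $D$ is $q(A)/2\le0$. ∎

**Lemma 4.** *Let $Z=(M,N)$ be a pair of martingales with $M_t,N_0\in L^p$. Suppose that, for every $U$ from Lemma 2,*
$$\mathbb EU(Z_0)\le U(0)\qquad\text{and}\qquad U(Z_u)\le U(Z_0)+I_u\quad(u\le t),$$
*where $I$ is a local martingale with $I_0=0$. Then $\|N_t\|_p\le\rho^\Lambda\|M_t\|_p$.*

*Proof.* Let $(\sigma_n)$ localize $I$. By (a), optional sampling and Jensen's inequality,
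$$\mathbb E\|N_{t\wedge\sigma_n}\|^p\le\varepsilon+K^p\,\mathbb E(\|M_{t\wedge\sigma_n}\|+\varepsilon)^p\le\varepsilon+K^p\,\mathbb E(\|M_t\|+\varepsilon)^p.$$
Apply Fatou's lemma, then let $\varepsilon\downarrow0$ and $K\downarrow\rho^\Lambda$. ∎

## 3. Proof of Theorem A

**Lemma 5.** *If $\dim X<\infty$, then $w\le\rho$.*

*Proof.* Let $N\ll M$ with $M_t\in L^p$, and take $\Lambda=\mathbb T$. By (2) and Lemma 3, the last two terms of (8) are nonpositive, and $U(Z_0)=U(0)+R_0(Z_0)\le U(0)$. Apply Lemma 4. ∎

**Lemma 6.** *If $\dim X<\infty$, then $|\Gamma(2+is)|\,\|T_s\|\le\min(w^c,\kappa^2)$.*

*Proof.* Extend a trigonometric polynomial harmonically to the disc:
$$f(z)=c_0+\sum_{k\ge1}\big(c_kz^k+\overline{c_kz^k}\big).$$
Let $B$ be a complex Brownian motion from $0$, with standard real and imaginary parts, and let $\sigma$ be its exit time from the disc. Define a unimodular radial function by
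$$\lambda(z)=\eta\,(-\log|z|^2)^{-is}\quad(0<|z|<1),\qquad \eta=\frac{|\Gamma(2+is)|}{\Gamma(2-is)},$$
and $\lambda=1$ elsewhere. Put $\Phi_u=1_{\{u\le\sigma\}}Df(B_u)$, a real-linear map $\mathbb C\to X$, and
$$M_t=f(B_{t\wedge\sigma})=c_0+\int_0^t\Phi_u(dB_u),\qquad N_t=\int_0^t\Phi_u\big(\lambda(B_u)\,dB_u\big).$$
Multiplication by $\lambda$ is a rotation, so $N\ll M$. Hence $\|N_\infty\|_p\le w^c\|f\|_p$.

We also have $\|N_\infty\|_p\le\kappa^2\|f\|_p$, by a decoupling argument as in [Ga, OY, Y5]. Let $\widetilde M=\int\Phi(d\widetilde B)$, where $\widetilde B$ is an independent copy of $B$. By Lemma 1, choose $\Lambda$ with $\rho^\Lambda\le\kappa$. For each of the pairs $(M,\widetilde M)$ and $(\widetilde M,N)$ the cross variations vanish, and the density of $D$ in (8) is
$$\tfrac12\sum_{e\in\{1,i\}}\big(U_{xx}(\Phi e,\Phi e)+U_{yy}(\Phi e,\Phi e)\big).$$
This is nonpositive by (6). Also $U(c_0,0)\le U(0)$ by (7). Lemma 4 gives $\|N_t\|_p\le\kappa\|\widetilde M_t\|_p\le\kappa^2\|M_t\|_p$, and we let $t\to\infty$.

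It remains to compute $\mathbb E[N_\infty|B_\sigma]$. We have $N_\infty=\sum_k(c_kI_k+\overline{c_kI_k})$, where
$$I_k=\int_0^\sigma kB_u^{k-1}\lambda(B_u)\,dB_u.$$
Replacing $B$ by $e^{i\theta}B$ multiplies $I_k$ by $e^{ik\theta}$. Hence $\mathbb E[I_k|B_\sigma]=\alpha_kB_\sigma^k$, with $\alpha_k=\mathbb E[I_k\overline{B_\sigma^k}]$. By the Itô isometry and the Green function $\pi^{-1}\log(1/|z|)$,
$$\begin{aligned}\alpha_k&=2k^2\,\mathbb E\int_0^\sigma|B_u|^{2k-2}\lambda(B_u)\,du=4k^2\int_0^1r^{2k-1}\lambda(r)\log\frac1r\,dr\\&=\eta k^2\int_0^\infty v^{1-is}e^{-kv}\,dv=|\Gamma(2+is)|\,k^{is}.\end{aligned}$$
Thus $\mathbb E[N_\infty|B_\sigma]=|\Gamma(2+is)|\,(T_sf)(B_\sigma)$. Since $B_\sigma$ is uniform on $\mathbb T$, the lemma follows. ∎

Now let $X$ be an arbitrary UMD space. A trigonometric polynomial takes values in a finite-dimensional subspace $F$. We have $w^c(F)\le w^c(X)$, and Lemma 5 gives $w^c(F)\le\rho(F)\le\rho(X)$. So Lemma 6 yields
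$$|\Gamma(2+is)|\,\|T_s\|\le\min(w^c,\rho,\kappa^2).\tag{9}$$

The norm of $T_s$ does not increase on passing to a quotient. Indeed, simple functions lift with arbitrarily small increase in norm, and $T_s$ commutes with $Q$. Therefore (4) and Lemmas 5 and 1 give
$$w^c\le w\le\sup_Qw(QX)\le\sup_Q\rho(QX)\le\|T_s\|,\qquad \rho\le\|T_s\|.\tag{10}$$
Inequalities (9) and (10) contain the two-sided bound of Theorem A. Since $\Gamma(2+is)\to1$ as $s\to0$, they also give
$$w=w^c=\rho=\sup_Q\rho(QX)=\lim_{s\to0}\|T_s\|\le\kappa^2.\tag{11}$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

The next lemma bounds the Taylor remainder in an arbitrary direction $(a,b)$ by a difference of two values of one convex function.

**Lemma 7.** *Let $\dim X<\infty$ and $\Lambda=\mathbb T$. For every $z$ there is $\phi_z\in\mathcal C$ with $\phi_z\le-R_z(\cdot,0)$ such that*
$$R_z(a,b/6)\le\tfrac12\big(\phi_z(b)-\phi_z(a)\big)\qquad(a,b\in X).$$

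*Proof.* Write $R=R_z$. We first show that for $a_0,a_1,a_2\in X$ and $\theta=\pm1$, with indices modulo $3$,
$$\sum_{j=0}^2R(a_j,\theta a_{j+1}/3)\le0.\tag{12}$$

Let $\omega=e^{2\pi i/3}$. Let $\mu$ be harmonic measure from $0$ on the boundary of the triangle with vertices $1,\omega,\omega^2$. Then $\int\zeta^k\,d\mu=0$ for $k\ge1$. The barycentric coordinates of the triangle are
$$\pi_j(\zeta)=\tfrac13\big(1+\bar\omega^j\zeta+\omega^j\bar\zeta\big).$$
Their product vanishes on the boundary, and
$$27\pi_0\pi_1\pi_2=1+\zeta^3+\bar\zeta^3-3|\zeta|^2.$$
Hence $\int|\zeta|^2d\mu=1/3$. It follows that $3\pi_j\,d\mu$ is a probability measure with mean $\omega^j/3$.

Put $c=(a_0+a_1+a_2)/3$, and let $L:\mathbb C\to X$ be the real-linear map with $L\omega^j=a_j-c$. By (c), with $\lambda=\theta\omega$, the function
$$h(\zeta)=R\big(c+L\zeta,\ \theta c/3+\theta L(\omega\zeta)\big)$$
is superharmonic. By Lemma 3, $h(0)\le0$. On the triangle, $c+L\zeta=\sum_j\pi_j(\zeta)a_j$ is a convex combination. Using concavity in the first variable, and then Jensen's inequality in the second,
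$$\begin{aligned}0\ge\int h\,d\mu&\ge\sum_j\int\pi_j(\zeta)\,R\big(a_j,\ \theta c/3+\theta L(\omega\zeta)\big)\,d\mu(\zeta)\\&\ge\frac13\sum_jR\big(a_j,\ \theta(c+L\omega^{j+1})/3\big).\end{aligned}$$
This is (12).

Apply (12) to $(a_0,a_1,a_2)=(a,b,0)$. The term $R(0,\theta a/3)$ is nonnegative by (7), so
$$R(a,\theta b/3)\le-R(b,0).$$
Define
$$\phi_z(b)=\sup_{a\in X,\ \theta=\pm1}R(a,\theta b/3).$$
This function is even and convex, and $0\le\phi_z\le-R(\cdot,0)$. Hence $\phi_z\in\mathcal C$. Finally, by convexity in the second variable,
$$R(a,b/6)\le\tfrac12R(a,b/3)+\tfrac12R(a,0)\le\tfrac12\phi_z(b)-\tfrac12\phi_z(a).\qquad∎$$

*Proof of Theorem B.* By (4) and (11), it suffices to prove $\|N_t\|_p\le6\rho\|M_t\|_p$ when $\dim X<\infty$. Stop both martingales at $t$ and assume $M_t\in L^p$. We verify the hypotheses of Lemma 4 for $Z=(M,N/6)$ and $\Lambda=\mathbb T$.

*Initial values.* Condition 2 with $\phi=\|\cdot\|^p$ gives $N_0\in L^p$. By Lemma 7 and condition 2,
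$$\mathbb EU(Z_0)=U(0)+\mathbb ER_0(M_0,N_0/6)\le U(0).$$

*Integrability of the jumps.* Put $\psi(a)=\|a\|^2$ if $\|a\|\le1$, and $\psi(a)=\|a\|^p$ otherwise. By Taylor's formula and (a), uniformly for $z$ in bounded sets,
$$|R_z(a,b/6)|\le C\big(\psi(a)+\psi(b)\big).\tag{13}$$
The increasing process $\sum\psi(\Delta M)$ is finite. By Doob's inequality its jumps are dominated by an integrable variable, so it is locally integrable.

Apply condition 2 with $\phi=(\|\cdot\|-\frac12)_+^p\le\psi$ and with $H$ the indicator of a localizing interval. This shows that $\sum\|\Delta N\|^p1_{\{\|\Delta N\|>1\}}$ is locally integrable. The process $\sum\|\Delta N\|^21_{\{\|\Delta N\|\le1\}}$ is finite with bounded jumps, so $\sum\psi(\Delta N)$ is locally integrable too. By (13), the jump sum in (8) has locally integrable variation.

*The compensator.* Write the compensator of the jump measure of $(M,N)$ as $k_u(da,db)\,dA_u$, with a predictable kernel $k$ and a predictable increasing process $A$ [JS, II.1.8]. Below, "a.e." refers to $dA\,d\mathbb P$. By the previous step, $\int(\psi(a)+\psi(b))\,k_u(da,db)<\infty$ a.e. We claim that, outside a single null set,
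$$\int\phi(b)\,k_u(da,db)\le\int\phi(a)\,k_u(da,db)\qquad\text{for all }\phi\in\mathcal C.\tag{14}$$

Consider first the functions
$$\phi(a)=\max_{j\le n}\big(|\langle a,x_j^*\rangle|-r_j\big)_+,\qquad r_j>0.$$
They satisfy $\phi\le C\psi$, locally uniformly in the parameters. For one such $\phi$, take $H$ in condition 2 to be the indicator of the predictable set where (14) fails, intersected with a localizing interval. This shows that the set is null. Discard these null sets for a countable dense set of parameters. Dominated convergence then gives (14) for all parameters. Every $\phi\in\mathcal C$ is an increasing limit of such functions, so monotone convergence proves the claim.

Now use Lemma 7, and (14) with $\phi=\phi_{Z_{u-}}$. The integrals are finite because $\phi_z\le C_z\psi$. We obtain
$$\int R_{Z_{u-}}(a,b/6)\,k_u(da,db)\le0\quad\text{a.e.}$$
So the jump sum in (8) is a local martingale plus a nonincreasing process, both starting at $0$. Also $D\le0$ by Lemma 3. Lemma 4 gives $\|N_t/6\|_p\le\rho\|M_t\|_p$, as required.

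In particular $\tau\le6w$. Conversely, the two difference sequences of a $\mathbb T$-pair are tangent, so $\tau\ge\rho=w$ by (11). The last assertion of the theorem follows from (1). ∎

## 5. Proof of Theorem C

By (4) we may assume $\dim X<\infty$. Choose $\Lambda$ with $\rho^\Lambda\le\kappa$, and let $U$ be as in Lemma 2.

**Lemma 8.** *If $\gamma$ is a standard Gaussian variable, then $\mathbb ER_z(a,\gamma a/2)\le0$ for all $z$ and $a$.*

*Proof.* The function $h(v_1,v_2)=R_z(v_1a,v_2a)$ has polynomial growth and is superharmonic by (6). By (7), $h(v_1,0)\le0\le h(0,v_2)$. The function $F(c)=\mathbb Eh(1,c\gamma)$ is even and convex, hence nondecreasing on $[0,\infty)$. We must show that $F(1/2)\le0$.

Let $(S,W)$ be a planar Brownian motion started at $(\delta,0)$, where $0<\delta<1$. Let $\sigma$ be the exit time of $S$ from $(0,1)$. The variable $\sup_{u\le\sigma}|W_u|$ has all moments, so optional stopping applies to $h(S,W)$. Since $W$ is independent of $S$ and $\mathbb P(S_\sigma=1)=\delta$,
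$$0\ge h(\delta,0)\ge\mathbb Eh(S_\sigma,W_\sigma)\ge\delta\,\mathbb E[F(\sqrt\sigma)\mid S_\sigma=1]\ge\delta F(c_\delta),$$
where $c_\delta=\mathbb E[\sqrt\sigma\mid S_\sigma=1]$. It suffices to find $\delta$ with $c_\delta\ge1/2$.

We have
$$\sqrt\sigma=\sqrt{\frac2\pi}\int_0^\infty\frac{1-e^{-r^2\sigma/2}}{r^2}\,dr,\qquad\mathbb E[e^{-r^2\sigma/2}\mid S_\sigma=1]=\frac{\sinh(\delta r)}{\delta\sinh r}.$$
The second formula comes from the martingale $e^{-r^2u/2}\sinh(rS_u)$. Fatou's lemma gives
$$\liminf_{\delta\to0}c_\delta\ge\sqrt{\frac2\pi}\int_0^\infty\Big(1-\frac r{\sinh r}\Big)\frac{dr}{r^2}=\sqrt{\frac2\pi}\,\log2>\frac12.$$
To evaluate the integral, write the integrand as $2\sum_{k\ge1}(-1)^{k-1}/(r^2+\pi^2k^2)$ and integrate termwise. The partial sums are dominated by the first term. ∎

*Upper bound in (3).* Let $f_k=d_0+\dots+d_k$, $k\le n$, be a martingale in $L^p$. Put $z_{-1}=0$ and $z_k=(f_k,\frac12\sum_{j\le k}\gamma_jd_j)$. Then
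$$U(z_k)-U(z_{k-1})=DU(z_{k-1})(d_k,\gamma_kd_k/2)+R_{z_{k-1}}(d_k,\gamma_kd_k/2).$$
The first term is integrable by the bound on $DU$, and it has mean zero. For $k=0$ this uses $DU(0)=0$. The second term has nonpositive mean by Lemma 8. Thus $\mathbb EU(z_n)\le\varepsilon$. Using (a) and letting $\varepsilon\downarrow0$ and $K\downarrow\rho^\Lambda$, we get
$$\Big\|\sum_k\gamma_kd_k\Big\|_p\le2\kappa\Big\|\sum_kd_k\Big\|_p.$$

Apply this to $M$ sampled along partitions of $[0,t]$ whose mesh tends to $0$. The matrices $\sum_kd_k\otimes d_k$ converge in probability to the quadratic covariation matrix of $M$ at time $t$. The $p$-th moment of a centred Gaussian vector is continuous in its covariance. So Fatou's lemma gives $\mathcal G_t(M)\le2\kappa\|M_t\|_p$.

*Lower bound in (3).* Assume $\mathcal G_t(M)<\infty$. Then $M_t\in L^p$ by the scalar Burkholder–Davis–Gundy inequality. Let $M'$ be an $X^*$-valued martingale with $\|M'_t\|_{p'}\le1$. Let $(G,G')$ be conditionally centred Gaussian in $X\times X^*$, with covariance equal to the quadratic covariation matrix of $(M,M')$ at time $t$.

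In dual bases, each $M^jM'_j-[M^j,M'_j]$ is a local martingale starting at $0$, dominated on $[0,t]$ by an integrable variable. Hence
$$\mathbb E\langle M_t,M'_t\rangle=\mathbb E\sum_j[M^j,M'_j]_t=\mathbb E\langle G,G'\rangle\le\|G\|_p\|G'\|_{p'}\le2\kappa\,\mathcal G_t(M).$$
The last step is the upper bound for $(p',X^*)$. Taking the supremum over $M'$ proves (3).

*Domination.* Under the hypothesis, the covariance form defining $\mathcal G_t(N)$ is a.s. dominated by the one defining $\mathcal G_t(M)$. A Gaussian vector with the larger covariance is distributed as one with the smaller covariance plus an independent centred Gaussian vector. Jensen's inequality gives $\mathcal G_t(N)\le\mathcal G_t(M)$, and (3) completes the proof. ∎

## 6. Sharpness

**Theorem B** gives the best constant in every space up to the factor $6$, because convex subordination contains weak differential subordination.

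**The powers of $\kappa$ cannot be lowered.** By [LN, Theorem 1.1 and its corollary], there are real spaces $X_n$ with $\beta\asymp_p\sqrt n$ and $\hbar\asymp_pn$. (The Hilbert transform has the same norm on $\mathbb R$ and on $\mathbb T$ [OY, §4.1].) By (1), $w\asymp_p\kappa^2$ on these spaces. In every space, $w$ is at most the best terminal domination constant, which is at most the product of the two best constants in (3). Each of those two is at most $2\kappa$. So on $X_n$ both have order exactly $\kappa$, and the domination constant has order exactly $\kappa^2$.

**Terminal domination does not give a bound $C(\beta+\hbar)$ with an absolute $C$.** Let $M$ be real Brownian motion stopped at its exit time $\sigma$ from $(-1,1)$. Let $E$ be an independent standard exponential variable, and put
$$N_u=\sqrt\sigma\,\Big(1_{\{u\ge\sigma+E\}}-\min\{(u-\sigma)_+,E\}\Big).$$
Both processes are martingales in their joint filtration, and $[N]_\infty=\sigma=[M]_\infty$. A deterministic time change makes the horizon finite. We have $\|M_\infty\|_p=1$, while
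$$\|N_\infty\|_p=\|\sqrt\sigma\|_p\,\|1-E\|_p\asymp p^{3/2}\qquad(p\to\infty).$$
For $X=\mathbb R$, however, $\beta+\hbar\asymp p$.

## References

[Bo] J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, *Ark. Mat.* 21 (1983).

[Bu] D. L. Burkholder, Martingales and Fourier analysis in Banach spaces, in *Lecture Notes in Math.* 1206, Springer, 1986.

[Ga] D. J. H. Garling, Brownian motion and UMD-spaces, in *Lecture Notes in Math.* 1221, Springer, 1986.

[GD] S. Guerre-Delabrière, Some remarks on complex powers of $(-\Delta)$ and UMD spaces, *Illinois J. Math.* 35 (1991).

[GMS] S. Geiss, S. Montgomery-Smith, E. Saksman, On singular integral and martingale transforms, *Trans. Amer. Math. Soc.* 362 (2010).

[GV] R. F. Gundy, N. Th. Varopoulos, Les transformations de Riesz et les intégrales stochastiques, *C. R. Acad. Sci. Paris* 289 (1979).

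[HNVW] T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces*, Vol. I, Springer, 2016.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[KW] S. Kwapień, W. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, 1992.

[LN] E. Lorist, J. van Neerven, The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp, arXiv:2609.10444.

[Mc] T. R. McConnell, Decoupling and stochastic integration in UMD Banach spaces, *Probab. Math. Statist.* 10 (1989).

[Os] A. Osękowski, Inequalities for dominated martingales, *Bernoulli* 13 (2007).

[OY] A. Osękowski, I. Yaroslavtsev, The Hilbert transform and orthogonal martingales in Banach spaces, *Int. Math. Res. Not.* (2021); arXiv:1805.03948.

[R] N. Randrianantoanina, Non-commutative martingale transforms, *J. Funct. Anal.* 194 (2002).

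[Y1] I. Yaroslavtsev, Fourier multipliers and weak differential subordination of martingales in UMD Banach spaces, *Studia Math.* 243 (2018).

[Y2] I. Yaroslavtsev, Martingale decompositions and weak differential subordination in UMD Banach spaces, *Bernoulli* 25 (2019); arXiv:1706.01731.

[Y3] I. Yaroslavtsev, Burkholder–Davis–Gundy inequalities in UMD Banach spaces, *Comm. Math. Phys.* 379 (2020).

[Y4] I. Yaroslavtsev, Local characteristics and tangency of vector-valued martingales, arXiv:1907.11588.

[Y5] I. Yaroslavtsev, On strongly orthogonal martingales in UMD Banach spaces, arXiv:1812.08049.
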